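# Dominance of near-real characteristic roots in delay equations with one or several delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boussaada, Mazanti and Niculescu proved that, for a linear equation with one delay, a characteristic root of maximal multiplicity is a rightmost root. We show that the roots need not coincide and need not be real, that one root fewer usually suffices, and that several arbitrary delays are allowed. In particular, for an equation of order $n$ with $k$ delayed coefficients, maximal multiplicity forces dominance for all values of the delays if and only if $k\le n+1$. We also prove an explicit spectral gap. The proofs rest on the positivity of certain Hankel determinants and use no special functions.

## 1. Introduction and results

Consider the characteristic function

$$
\Delta(s)=P(s)+\sum_{\ell=1}^d Q_\ell(s)e^{-\tau_\ell s},\qquad 0<\tau_1<\dots<\tau_d=\tau, \tag{1}
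$$

where $P(s)=s^n+a_{n-1}s^{n-1}+\dots+a_0$ and the $Q_\ell$ are real polynomials, $n\ge1$, and $\deg Q_\ell\le m_\ell$. Put

$$
k=\sum_{\ell=1}^d(m_\ell+1),\qquad N=n+k .
$$

Thus $k$ is the number of delayed coefficients and $N$ is the total number of free coefficients. Roots are always counted with multiplicity. A real root $s_0$ is *dominant* if every other root $z$ has $\Re z\le s_0$, and *strictly dominant* if the inequality is always strict.

We use the following case of the Pólya–Szegő bound [10, Part Three, Problem 206.2]:

> **(PS)** A nonzero function of the form (1), with $\deg P\le n$ and $P$ not necessarily monic, has at most $n+k$ roots in $|\Im s|<\pi/\tau$.

### Previous results

The best results I know of are the following.

* **Maximal multiplicity, one delay.** If $d=1$ and $m_1\le n$, a real root of multiplicity $N$ is dominant [1]. The case $m_1=n-1$ is in [2]. This is the *generic multiplicity-induced-dominancy* (GMID) property.
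* **Several delays.** GMID holds for the first-order equation with $d=2$ and $m_1=m_2=0$ [3].
* **Distinct real roots.** Dominance of the largest of $N$ real roots is called *coexisting-real-roots-induced dominancy*. It has been established for special single-delay families, notably $m_1=0$ [4] and $n=m_1=1$. For the latter see [5], which builds on work of Schmoderer and coauthors and cites other low-order cases.
* **Lower multiplicities.** Second-order equations are treated in [6]. For one delay and arbitrary order, [7, 8] give conditions for dominance through the zeros of linear combinations of Kummer functions.
* **Nonreal roots.** For $d=1$, $n=2$, $m_1=1$, a conjugate pair of double roots is rightmost, whatever its imaginary part [9].

### New results

Let

$$
\Sigma=\{s\in\mathbb C:\ |\Im s|<\pi/(2\tau)\}.
$$

**Theorem 1.** *Let $s_1,\dots,s_M$ be all the roots of $\Delta$ in $\Sigma$, ordered so that $\Re s_1\le\dots\le\Re s_M$. Assume that either*

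* *$k\le n$ and $M\ge N-1$, or*
* *$k=n+1$ and $M=N$.*

*In both cases $M\ge 2k-1$. Then every root $z\notin\Sigma$ satisfies*

$$
\Re z<\Re s_{2k-1}, \tag{2}
$$

*with one exception: if $d=1$, $m_1=n$ and all the $s_j$ lie on one vertical line, then all roots of $\Delta$ lie on that line. In every case the spectral abscissa $\sup\{\Re z:\Delta(z)=0\}$ equals $\Re s_M$.*

The dominance theorem of [1] is the case $d=1$, $M=N$, $s_1=\dots=s_N$. That of [3] is the case $n=1$, $d=k=2$, $s_1=s_2=s_3$. Neither is used in the proof.

**Corollary 2.** *Let $k\le n+1$, with arbitrary delays.*

**(a)** *If $\Delta$ has $N$ real roots, the largest is dominant. If $k\le n$ and $\Delta$ has at least $N-1$ real roots, its largest real root is strictly dominant.*

**(b)** *Take any $N$ points of $\Sigma$, with repetitions allowed and invariant under conjugation. Exactly one choice of the coefficients in (1) makes them roots of $\Delta$. The spectral abscissa is then the largest of their real parts.*

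**(c)** *Let $k\le n$, and let $s_0$ be a real root of multiplicity at least $N-1$. Then $s_0$ is dominant if and only if*

$$
s_0+\frac{a_{n-1}}n+\sum_{\ell=1}^d\frac{m_\ell+1}{\tau_\ell}\ \ge\ 0, \tag{3}
$$

*and in that case it is strictly dominant.*

**Theorem 3 (spectral gap).** *Suppose $\Delta$ has $M\ge\max(N-1,2k)$ real roots in $(-\infty,\sigma]$. Then every nonreal root satisfies*

$$
\Re z<\sigma-\frac{M-2k+1}{\tau}.
$$

For a retarded equation with one delay and $N$ real roots, the gap is $(n-m_1)/\tau$, however the real roots are spaced.

**Proposition 4 (sharpness).** *Fix $n,d,m_1,\dots,m_d$.*

**(a)** *If $k\ge n+2$, there are delays and coefficients for which a real root of multiplicity $N$ is not dominant. Hence GMID holds for all delays if and only if $k\le n+1$.*

**(b)** *In each case of Theorem 1, if the required number of roots in $\Sigma$ is lowered by one, there are delays and coefficients for which the spectral abscissa is not attained in $\Sigma$.*

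I do not determine the optimal width of $\Sigma$. An example in Section 7 shows that $\pi/2$ cannot be replaced by $2.8$ in Theorem 1.

**Method.** A root violating (2) would produce an exponential polynomial with too many zeros in $(0,\tau]$. We exclude this by proving that certain Hankel determinants are positive (Proposition 9). The key step is an exchange lemma that moves roots while preserving positivity.

The tools are classical: Pólya's Wronskian form of Rolle's theorem (see [11]) and the determinant formulas for orthogonal polynomials. Theorem 3 uses their Toda evolution together with an energy identity modelled on Hille's Green transform [12], which also underlies [1].

## 2. Hankel determinants

In Sections 2–4, $\tau>0$ is fixed and $k\ge1$ is an arbitrary integer. The polynomials $\omega,\Omega,\eta,p,q$ are always monic, and $\partial=d/dt$.

For $\omega$ of degree $L$, possibly with complex coefficients, and a polynomial $f$, set

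$$
\langle f\rangle_\omega=\langle f\rangle_{\omega,t}=\frac1{2\pi i}\oint\frac{f(s)e^{ts}}{\omega(s)}\,ds ,
$$

where the contour encloses all roots of $\omega$. With $h=\langle1\rangle_\omega$ we have

$$
\langle f\rangle_\omega=f(\partial)h,\qquad \langle qf\rangle_{\omega q}=\langle f\rangle_\omega .
$$

If $f$ is monic of degree $e<L$, then

$$
\langle f\rangle_{\omega,t}\sim\frac{t^{L-1-e}}{(L-1-e)!}\quad(t\to0),\qquad
\langle f\rangle_{(s-x)\omega,\,t}=\int_0^t e^{x(t-r)}\langle f\rangle_{\omega,r}\,dr. \tag{4}
$$

The first formula follows by expanding at $s=\infty$. In the second, both sides solve $(\partial-x)y=\langle f\rangle_\omega$ with $y(0)=0$.

Put $\mu_c=\langle s^c\rangle_\omega=h^{(c)}$, and define

$$
H_j=\det(\mu_{\alpha+\beta})_{0\le\alpha,\beta<j},\qquad D_j=(-1)^{j(j-1)/2}H_j,\qquad R_j=D_j/D_{j-1},
$$

with $H_0=D_0=1$. We write $D_j(\omega)$ or $D_j(\omega;t)$ when needed. Note that $H_j$ is the Wronskian $W(h,h',\dots,h^{(j-1)})$.

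Translating all roots of $\omega$ by $c$ multiplies $D_j$ by $e^{jct}$. If $\omega_t$ is obtained by multiplying all roots by $t>0$, then

$$
D_j(\omega;t)=t^{j(L-j)}D_j(\omega_t;1). \tag{5}
$$

For $\omega=s^L$ and $j\le L$, $H_j$ is the Wronskian of $t^{L-1}/(L-1)!,\dots,t^{L-j}/(L-j)!$. At $t=1$ this is a positive multiple of the Vandermonde determinant of a decreasing sequence, so $D_j(s^L;1)>0$. Hence, for every $\omega$ and every $j\le L$,

$$
D_j(\omega;t)\sim c_{j,L}\,t^{j(L-j)}\quad(t\to0^+),\qquad c_{j,L}>0. \tag{6}
$$

### Orthogonal polynomials

Fix $t$ with $D_j(\omega;t)\ne0$. There is a unique monic $\varphi_j$ of degree $j$ such that $\langle\varphi_jg\rangle_\omega=0$ whenever $\deg g<j$. Equivalently, $r\mapsto\langle\varphi_j\rangle_{\omega,r}$ vanishes to order at least $j$ at $r=t$. We need three identities:

$$
\langle\varphi_jg\rangle_\omega=(-1)^jR_{j+1}(\omega)\qquad\text{if $g$ is monic of degree }j, \tag{7}
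$$

$$
\varphi_j(x)=(-1)^j\,\frac{D_j(\omega/(s-x))}{D_j(\omega)}\qquad\text{if }\omega(x)=0, \tag{8}
$$

$$
D_{j+1}((s-x)\omega)=D_j(\omega)\,\langle\varphi_j\rangle_{(s-x)\omega}\qquad\text{for all }x\in\mathbb C. \tag{9}
$$

Identity (7) is the usual formula $\langle\varphi_j^2\rangle_\omega=H_{j+1}/H_j$.

Identity (8) follows from the usual formula $H_j\varphi_j(x)=\det(x\mu_{\alpha+\beta}-\mu_{\alpha+\beta+1})_{0\le\alpha,\beta<j}$, because $\mu_{c+1}-x\mu_c=\langle s^c\rangle_{\omega/(s-x)}$.

For (9), compute the determinant of the form $(f,g)\mapsto\langle fg\rangle_{(s-x)\omega}$ in the row basis $1,s,\dots,s^{j-1},\varphi_j$ and the column basis $1,(s-x),(s-x)s,\dots,(s-x)s^{j-1}$. The last row is $(\langle\varphi_j\rangle_{(s-x)\omega},0,\dots,0)$, and the complementary minor is $H_j(\omega)$.

## 3. Two positivity classes

For a real $\omega$ of degree at least $k$, write

* $\omega\in\mathcal P_k$ if $D_1,\dots,D_k>0$ on $(0,\tau]$;
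* $\omega\in\mathcal W_k$ if $D_1,\dots,D_{k-1}>0$ and $D_k\ge0$ on $(0,\tau]$.

Let $\mathcal P_0=\mathcal W_0$ be the set of all real monic polynomials. Then $\mathcal P_k\subset\mathcal W_k\subset\mathcal P_{k-1}$. These classes are invariant under real translations of the roots.

By (6), the zeros of $D_1,\dots,D_k$ are isolated. Also by (6), to prove $\omega\in\mathcal P_k$ it suffices to show that $D_1,\dots,D_k$ do not vanish on $(0,\tau]$.

**Lemma 5.** *Let $\omega\in\mathcal W_k$.*

**(a)** *Let $f\neq0$ be real with $\deg f<k$. If $u=\langle f\rangle_\omega$ has $k$ zeros in $(0,\tau]$, counted with multiplicity, then these zeros all coincide, at a point where $D_k=0$.*

**(b)** *Fix $t\in(0,\tau]$ and let $\varphi_{k-1}$ be the orthogonal polynomial at time $t$. If $|\Im x|<\pi/\tau$, then $\langle\varphi_{k-1}\rangle_{(s-x)\omega,\,t}$ is nonzero, and its argument lies in the closed interval between $0$ and $t\,\Im x$.*

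*Proof.* (a) Put $u_0=u$ and $u_j=W(h,\dots,h^{(j-1)},u)$. Jacobi's Wronskian identity gives

$$
\Big(\frac{u_j}{H_{j+1}}\Big)'=\frac{H_j\,u_{j+1}}{H_{j+1}^2}\qquad(0\le j\le k-2).
$$

By Rolle's theorem, $u_j$ has at least $k-j$ zeros in $(0,\tau]$ for $j\le k-1$. If $e=\deg f$, then $u_e$ is a nonzero constant multiple of $H_{e+1}$. Hence $e=k-1$ and $u_{k-1}=cH_k$ with $c\ne0$.

If the $k$ zeros coincide at $t$, then $u_{k-1}(t)=0$, so $D_k(t)=0$.

Otherwise $k\ge2$, and for each $j\le k-2$ the $k-j$ zeros given by Rolle's theorem include two distinct points. So $u_{k-2}/H_{k-1}$ vanishes at two distinct points. But its derivative $cH_{k-2}H_k/H_{k-1}^2$ has isolated zeros and does not change sign, a contradiction.

(b) Let $u(r)=\langle\varphi_{k-1}\rangle_{\omega,r}$. If $k=1$, then $u=D_1\ge0$. If $k\ge2$, then $u$ has a $(k-1)$-fold zero at $t$, so by (a) it has no zero in $(0,t)$. By (4), $u$ is positive for small $r>0$. In both cases $u\ge0$ on $[0,t]$ and $u\not\equiv0$.

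Now use the integral in (4). The values $e^{x(t-r)}$ lie in the stated sector, whose opening is less than $\pi$. ∎

**Lemma 6.** *Let $q$ be real and nonconstant, with all roots in $|\Im s|<\pi/\tau$. Then $q\in\mathcal P_{\deg q}$. Moreover, $\omega\in\mathcal W_k$ implies $\omega q\in\mathcal P_k$.*

*Proof.* On $[0,\tau]$, the operator $q(\partial)$ is a product of $\deg q$ operators $v\mapsto w\,(v/w)'$ with $w>0$. For a factor $s-x$, take $w=e^{xt}$. For a factor $(s-a)^2+\theta^2$, take first $w=e^{at}\cos(\theta(t-\tau/2))$ and then $w=e^{at}/\cos(\theta(t-\tau/2))$. Rolle's theorem applies to each of these operators.

Suppose $D_j(q;t)=0$ with $j\le\deg q$ and $t\in(0,\tau]$. Then for some real $f\ne0$ of degree less than $j$, the function $u=\langle f\rangle_q$ has a $j$-fold zero at $t$. By (4), $u\not\equiv0$ and $u$ has a $(\deg q-j)$-fold zero at $0$. But by Rolle's theorem, a nonzero solution of $q(\partial)u=0$ has fewer than $\deg q$ zeros in $[0,\tau]$. This proves the first claim.

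For the second claim we may assume that $q$ is irreducible over $\mathbb R$. Since $\mathcal W_k\subset\mathcal W_j$ for $j\le k$, it suffices to show that $D_k(\omega q;t)\ne0$ for $t\in(0,\tau]$.

Suppose $D_k(\omega q;t)=0$. Then some $U=\langle f\rangle_{\omega q}$, with $f\neq0$ real and $\deg f<k$, has a $k$-fold zero at $t$. By (4), $U$ vanishes at $0$ to order at least $\deg q$. Let $u=q(\partial)U=\langle f\rangle_\omega\not\equiv0$.

* If $\deg q=1$, then $u$ changes sign in $(0,t)$ and has a $(k-1)$-fold zero at $t$.
* If $\deg q=2$, the first operator produces a function that vanishes at $0$, at some $t_1\in(0,t)$, and to order $k-1$ at $t$. So $u$ changes sign in $(0,t_1)$. If $k\ge2$, then $u$ also vanishes in $(t_1,t)$ and to order $k-2$ at $t$.

For $k=1$, the sign change contradicts $D_1(\omega)\ge0$. For $k\ge2$, $u$ has $k$ zeros in $(0,\tau]$ that do not all coincide, which contradicts Lemma 5(a). ∎

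## 4. Positivity in the presence of an arbitrary conjugate pair

**Lemma 7 (exchange).** *Let $\eta,p,q$ be real, with $\deg p\le\deg q$ and $\eta p\in\mathcal W_k$. Assume one of the following.*

**(a)** *$\eta\in\mathcal P_{k-1}$, $q=s-x$, and $p(x)>0$.*

**(b)** *$\eta\in\mathcal W_{k-1}$, $q=(s-x)(s-\bar x)$ with $\theta=\Im x\in(0,\pi/(2\tau))$, and $p(x)\neq0$ satisfies $\theta\tau<\arg p(x)<\pi-\theta\tau$.*

*Then $\eta q\in\mathcal P_k$. If $\deg p=\deg q$, then also $R_k(\eta q)>R_k(\eta p)$ on $(0,\tau]$.*

*Proof.* We have $\eta q\in\mathcal P_{k-1}$, by Lemma 6 if $k\ge2$ and trivially if $k=1$. Fix $t\in(0,\tau]$. Let $\varphi$ and $\psi$ be the monic orthogonal polynomials of degree $k-1$ for $\eta p$ and $\eta q$ respectively. Expand in partial fractions:

$$
\frac{\psi p}{q}=g+\sum_{q(\zeta)=0}\frac{\psi(\zeta)p(\zeta)}{q'(\zeta)(s-\zeta)} .
$$

If $\deg p=\deg q$, then $g$ is monic of degree $k-1$, and we put $\varepsilon=1$. Otherwise $\deg g<k-1$, and we put $\varepsilon=0$.

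Multiply by $\varphi e^{ts}/(\eta p)$ and integrate over a large circle. The left side becomes $\langle\varphi\psi\rangle_{\eta q}$. Apply (7) to this term and to $\langle\varphi g\rangle_{\eta p}$, and apply (8) to $\psi(\zeta)$. After cancelling $(-1)^{k-1}$ we obtain

$$
R_k(\eta q)-\varepsilon R_k(\eta p)=\frac1{D_{k-1}(\eta q)}\sum_{q(\zeta)=0}\frac{p(\zeta)}{q'(\zeta)}A(\zeta)B(\zeta), \tag{10}
$$

where

$$
A(\zeta)=D_{k-1}\Big(\frac{\eta q}{s-\zeta}\Big),\qquad B(\zeta)=\langle\varphi\rangle_{(s-\zeta)\eta p}.
$$

Since $R_k(\eta p)\ge0$, it suffices to show that the sum in (10) is positive.

In case (a), the sum is $p(x)D_{k-1}(\eta)B(x)$, and $B(x)>0$ by Lemma 5(b).

In case (b), the two terms are conjugate and $q'(x)=2i\theta$, so the sum is

$$
\theta^{-1}\,\Im\big(p(x)A(x)B(x)\big).
$$

By Lemma 5(b), $B(x)\ne0$ and $\arg B(x)\in[0,\theta t]$. Next, $A(x)=D_{k-1}((s-\bar x)\eta)$ is nonzero with argument in $[-\theta t,0]$. For $k=1$ this holds because $A(x)=1$. For $k\ge2$ it follows from (9) and Lemma 5(b), applied to $\eta\in\mathcal W_{k-1}$. Hence $p(x)A(x)B(x)$ is nonzero with argument in $(0,\pi)$. ∎

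**Lemma 8.** *If $\Omega\in\mathcal P_{k-1}$ is an odd polynomial of degree $2k+1$, then $\Omega\in\mathcal W_k$.*

*Proof.* If a polynomial has simple roots, forming a set $X$, the Cauchy–Binet formula gives

$$
D_j=\sum_{I\subset X,\ |I|=j}\ \frac{\exp\big(t\sum_{x\in I}x\big)}{\prod_{x\in I,\ x'\in X\setminus I}(x-x')}.
$$

For an odd polynomial, $X=-X$, and the substitution $I\mapsto-(X\setminus I)$ preserves the value of each term. In degree $2k+1$ this gives $D_{k+1}=D_k$. By continuity, the same holds for odd polynomials with multiple roots.

The Desnanot–Jacobi identity $H_{k+1}H_{k-1}=H_kH_k''-(H_k')^2$ therefore becomes

$$
(D_k')^2-D_kD_k''=D_kD_{k-1}.
$$

At a zero of $D_k$ of order $\nu\ge1$ in $(0,\tau]$, the left side vanishes to order exactly $2\nu-2$, and the right side to order exactly $\nu$. So $\nu=2$. Thus $D_k$ never changes sign on $(0,\tau]$, and $D_k\ge0$ by (6). ∎

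**Proposition 9.** *Let $\xi$ be any nonreal number, and put $\chi=(s-\xi)(s-\bar\xi)$. Let $\omega$ be real with all roots in $\Sigma$, at least $2k-1$ of which have real part $\ge\Re\xi$. Then $\chi\omega\in\mathcal W_k$. Moreover $\chi\omega\in\mathcal P_k$, except possibly when $\deg\omega=2k-1$ and all roots of $\omega$ have real part $\Re\xi$.*

*Proof.* Translate so that $\Re\xi=0$, and put $\Sigma_+=\Sigma\cap\{\Re s\ge0\}$. We use induction on $k$. For real $\omega_1$ with all roots in $\Sigma_+$ we have

$$
\chi\omega_1\in\mathcal W_{k-1}\ \text{ if }\deg\omega_1\ge2k-3,\qquad
\chi\omega_1\in\mathcal P_{k-1}\ \text{ if }\deg\omega_1\ge2k-2. \tag{11}
$$

This is trivial for $k=1$, and follows from the induction hypothesis for $k\ge2$.

*Step 1: $\deg\omega=2k-1$, with all roots on the imaginary axis.* Then $\chi\omega$ is odd, so (11) and Lemma 8 give $\chi\omega\in\mathcal W_k$.

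*Step 2: $\deg\omega=2k$, with all roots on the imaginary axis.* If $\omega(0)=0$, apply Step 1 to $\omega/s$ and then use Lemma 6.

Otherwise $\omega$ has a factor $q=s^2+\theta^2$ with $0<\theta\tau<\pi/2$. Put $\eta=\chi\omega/q$ and $p=s$. Then $\eta p\in\mathcal W_k$ by Step 1, $\eta\in\mathcal W_{k-1}$ by (11), and $\arg p(i\theta)=\pi/2$. So Lemma 7(b) applies. In both cases $\chi\omega\in\mathcal P_k$.

*Step 3: $\deg\omega\in\{2k-1,2k\}$, with all roots in $\Sigma_+$.* Project the roots horizontally onto the imaginary axis. Step 1 or Step 2 applies to the resulting polynomial. Now move the roots back to the right, one real root or one conjugate pair at a time. In each move, let $\eta$ be $\chi$ times the factors that stay fixed.

* When a real root moves, $\eta\in\mathcal P_{k-1}$ by (11), and Lemma 7(a) applies.
* When a pair moves, $\eta\in\mathcal W_{k-1}$ by (11). Suppose its upper root moves from $x-\delta$ to $x$, where $\delta>0$ and $\Im x=\theta$. The old quadratic factor $p$ satisfies $p(x)=\delta(\delta+2i\theta)$. The argument of this number is independent of $\Re x$ and tends to $\pi/2$ as $\delta\to0$. Since $\theta\tau<\pi/2$, Lemma 7(b) applies for all small $\delta$, and finitely many equal steps complete the move.

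After every move, the product of $\chi$ and the current polynomial lies in $\mathcal P_k$.

*Step 4: the general case.* The polynomial $\omega$ has a real factor of degree $2k-1$ or $2k$ with all roots in $\Sigma_+$. Apply Step 3 to this factor. If the remaining factor is nonconstant, multiply by it using Lemma 6. The result lies in $\mathcal P_k$ unless $\omega$ itself is as in Step 1. ∎

## 5. Proofs of Theorem 1 and Corollary 2

From now on, $k$ and $N$ are as in Section 1. The next lemma links the determinants to the roots of $\Delta$.

**Lemma 10.** *Let $\Omega\in\mathcal W_k$ have degree at least $N+1$, and suppose $\Delta(-s)/\Omega(s)$ is entire. Then $d=1$ and $\Omega\notin\mathcal P_k$.*

*Proof.* Let $h=\langle1\rangle_\Omega$. For $0\le j<k$ we have $s^jP(-s)/\Omega(s)=O(s^{-2})$ at infinity. Hence

$$
0=\frac1{2\pi i}\oint\frac{s^j\Delta(-s)}{\Omega(s)}\,ds=\sum_{\ell=1}^d\big(Q_\ell(-\partial)h^{(j)}\big)(\tau_\ell).
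$$

The $Q_\ell$ are not all zero, since $P$ has only $n$ roots. So the $k\times k$ matrix with entries $h^{(j+r)}(\tau_\ell)$ is singular, where the rows are indexed by $0\le j<k$ and the columns by the pairs $(\ell,r)$ with $0\le r\le m_\ell$.

A linear relation among its rows gives a real $f\ne0$ with $\deg f<k$ such that $f(\partial)h$ vanishes to order at least $m_\ell+1$ at each $\tau_\ell$. These are $k$ zeros in $(0,\tau]$. Lemma 5(a) gives $d=1$ and $D_k(\Omega;\tau)=0$. ∎

**Proof of Theorem 1.** Let $z\notin\Sigma$ be a root with $\Re z\ge\Re s_{2k-1}$. Put

$$
\Omega(s)=(s+z)(s+\bar z)\prod_{j=1}^M(s+s_j).
$$

This real polynomial has degree $M+2\ge N+1$, and $\Delta(-s)/\Omega(s)$ is entire. Proposition 9 with $\xi=-z$ gives $\Omega\in\mathcal W_k$. By Lemma 10, $d=1$ and $\Omega\notin\mathcal P_k$. By Proposition 9 again, $M=2k-1$ and $z,s_1,\dots,s_M$ lie on one vertical line.

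A real translation preserves the form (1), so we may take this line to be the imaginary axis. Write $Q=Q_1$ and consider the polynomial

$$
T(s)=P(s)P(-s)-Q(s)Q(-s)=P(-s)\Delta(s)-e^{-\tau s}Q(s)\Delta(-s).
$$

Both $\Delta(s)$ and $\Delta(-s)$ vanish at the $2k+1$ points $z,\bar z,s_1,\dots,s_M$, with multiplicities. Hence so does $T$. From $2k-1=M\ge n+k-1$ we get $n\le k$, so $\deg T\le2k$. Thus $T=0$, which forces $\deg Q=n$. Since $m_1+1=k\le n+1$, we conclude that $m_1=n$.

This proves (2) outside the exceptional case. It also proves that, in the exceptional case, no root lies to the right of the line.

It remains to exclude roots to the left of the line in the exceptional case. Again take the line to be the imaginary axis. Now $T$ has degree at most $2n$ and vanishes at the $2n+1$ points $s_j$, so $T=0$ and $\deg Q=n$. Therefore

$$
e^{-\tau s}\Delta(-s)=Q(-s)+P(-s)e^{-\tau s}
$$

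is a constant multiple of a function of the form (1), which is also in the exceptional case. It has no root with $\Re s>0$, so $\Delta$ has no root with $\Re s<0$. ∎

**Proof of Corollary 2.** (a) If $\Delta$ has $N-1$ real roots, then by (PS) it has at most one further root in $\Sigma$. That root must be real, since nonreal roots come in conjugate pairs. So all roots in $\Sigma$ are real, and Theorem 1 gives both statements.

(b) The conditions form a real $N\times N$ linear system for the coefficients. A nonzero solution of the homogeneous system would be a function (1) with $\deg P\le n-1$ and $N$ roots in $|\Im s|<\pi/\tau$. This contradicts (PS) with $n-1$ in place of $n$. So there is exactly one solution. By (PS) it has no other roots in $\Sigma$, and Theorem 1 applies.

(c) The operator

$$
\Big(\frac{d}{ds}\Big)^{n-1}\prod_{\ell=1}^d\Big(\frac d{ds}+\tau_\ell\Big)^{m_\ell+1}
$$

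is monic of order $N-1$ and annihilates the delayed terms of $\Delta$. Apply it to $\Delta$ and evaluate at $s_0$, where all derivatives of order below $N-1$ vanish. This gives

$$
\Delta^{(N-1)}(s_0)=n!\,\Big(\prod_\ell\tau_\ell^{m_\ell+1}\Big)\Big(s_0+\frac{a_{n-1}}n+\sum_\ell\frac{m_\ell+1}{\tau_\ell}\Big).
$$

By (PS), the entire function $g(s)=\Delta(s)/(s-s_0)^{N-1}$ has at most one real zero, counted with multiplicity. It is positive for large real $s$. So $g$ vanishes in $(s_0,\infty)$ exactly when $g(s_0)<0$, that is, exactly when (3) fails. In that case $s_0$ is not dominant. If (3) holds, $s_0$ is the largest real root, and it is strictly dominant by (a). ∎

## 6. Proof of Theorem 3

Translate so that $\sigma=0$. Let $\omega$ be the monic polynomial of degree $M$ whose roots are the negatives of the given real roots. Its roots are nonnegative, and $\omega\in\mathcal P_M$ by Lemma 6.

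Suppose the theorem fails. Then $\Delta(-\xi)=0$ for some $\xi=a+iy$ with

$$
y>0,\qquad a\le (M-2k+1)/\tau .
$$

Put $\chi=(s-\xi)(s-\bar\xi)$. We will show that $D_{j+1}(\chi\omega)$ does not vanish on $(0,\tau]$ for $0\le j<k$. This gives $\chi\omega\in\mathcal P_k$, which contradicts Lemma 10. Fix such a $j$, and put

$$
R(t)=R_{j+1}(\omega;t)>0,\qquad b=R'/R .
$$

*Step 1: a lower bound for $b$.* By (5), $R(t)=t^{M-2j-1}R_{j+1}(\omega_t;1)$. Lemmas 6 and 7(a), used with $\tau=1$, show that $R_{j+1}(\,\cdot\,;1)$ increases with each root of a real-rooted polynomial of degree $M$. The roots of $\omega_t$ are nondecreasing in $t$, so $R_{j+1}(\omega_t;1)$ is nondecreasing. Therefore

$$
b(t)\ge\frac{M-2j-1}{t}>a\qquad(0<t<\tau). \tag{12}
$$

*Step 2: differential equations.* Let $\varphi_r$, for $0\le r\le k$, be the orthogonal polynomials of $\omega$, now regarded as functions of $t$. Differentiating the orthogonality relations shows that $s\varphi_r+\partial\varphi_r$ is orthogonal to all polynomials of degree less than $r$. In particular $\partial\varphi_r$, which has degree less than $r$, is orthogonal to all polynomials of degree less than $r-1$. It follows that

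$$
\partial\varphi_r=-c_r\varphi_{r-1}\quad(r\ge1),\qquad s\varphi_j+\partial\varphi_j=\varphi_{j+1}+b\varphi_j,
$$

with real functions $c_r(t)$. The coefficient $b$ is identified by pairing with $s^j$ and using (7).

Put $F_r=\langle\varphi_r\rangle_{(s-\xi)\omega}$. Then $F_r'=\langle s\varphi_r+\partial\varphi_r\rangle_{(s-\xi)\omega}$, and so

$$
F_j'=F_{j+1}+bF_j,\qquad F_0'=\xi F_0+\langle1\rangle_\omega,\qquad F_r'=\xi F_r-c_rF_{r-1}\quad(r\ge1). \tag{13}
$$

By (9) and (6), $F_r$ is asymptotic to a positive multiple of $t^{M-r}$ as $t\to0^+$.

*Step 3: an energy identity.* Define

$$
J=\Im(F_{j+1}\overline{F_j})=\Im(F_j'\overline{F_j}),\qquad E=\tfrac y2|F_j|^2-J .
$$

From (13),

$$
J'=(a+b)J+y\,\Re(F_{j+1}\overline{F_j}),\qquad (|F_j|^2)'=2\,\Re(F_{j+1}\overline{F_j})+2b|F_j|^2 .
$$

Hence $E'=(a+b)E+\tfrac y2(b-a)|F_j|^2$, that is,

$$
\Big(\frac{e^{-at}E}{R}\Big)'=\frac y2\,(b-a)\,\frac{e^{-at}|F_j|^2}{R}.
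$$

As $t\to0^+$ we have $E=O(t^{2M-2j-1})$, so $E/R=O(t^M)\to0$. By (12), $E>0$ on $(0,\tau]$.

*Step 4: conclusion.* Suppose $D_{j+1}(\chi\omega;t)=0$ for some $t\in(0,\tau]$. Then there is a real $f\ne0$ with $\deg f\le j$ such that $\langle fg\rangle_{\chi\omega}=0$ whenever $\deg g\le j$.

If $j=0$, then $\Im F_0=y\langle1\rangle_{\chi\omega}=0$ at $t$.

If $j\ge1$, take $g=\chi g_1$ with $\deg g_1\le j-2$. This shows that $f$ is a real linear combination of $\varphi_j$ and $\varphi_{j-1}$. Taking $g=s-\bar\xi$ then shows that $F_j(t)$ and $F_{j-1}(t)$ are linearly dependent over $\mathbb R$.

In both cases, (13) gives $\Im\big((F_j'-\xi F_j)\overline{F_j}\big)=0$ at $t$. Thus $J=y|F_j|^2$ there, and $E(t)\le0$. This contradicts Step 3. ∎

## 7. Sharpness

We use two classical facts about $P(s)+Q(s)e^{-\tau s}$ with $P,Q\ne0$ [13, Chapter 12].

* If $\deg Q>\deg P$, there are roots with arbitrarily large real part.
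* If $\deg Q=\deg P$ and $|Q/P|\to\rho$ at infinity, there is a sequence of roots whose real parts tend to $\tau^{-1}\log\rho$.

**Proof of Proposition 4.** Let $t_0\le\dots\le t_N$ list the point $0$ with multiplicity $n+1$ and each $\tau_\ell$ with multiplicity $m_\ell+1$. Let $\Phi_{\alpha,\beta}(s)$ be the divided difference of $t\mapsto e^{-st}$ at the knots $t_\alpha,\dots,t_\beta$. A knot $t_*$ of multiplicity $r$ contributes $e^{-st_*}$ times a polynomial in $s$ of exact degree $r-1$. By the Hermite–Genocchi formula,

$$
\Phi_{\alpha,\beta}(s)=(-s)^{\beta-\alpha}\int e^{-st}\,d\lambda_{\alpha,\beta}(t)
$$

for a nonzero positive measure $\lambda_{\alpha,\beta}$ on $[0,\tau]$. The same formula shows that $\Phi_{\alpha,\beta}$ depends continuously on the knots, locally uniformly in $s$.

(a) Up to a constant factor, $\Phi_{0,N}$ has the form (1), with a root of multiplicity $N$ at $0$. As all delays tend to $\tau$, it converges to a single-delay function with $\deg P=n$ and $\deg Q=k-1>n$. This limit has a root with positive real part. By Hurwitz's theorem, so does $\Phi_{0,N}$ when the delays are close enough to $\tau$. The converse direction of the equivalence is Corollary 2(a).

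(b) Let $k\le n$. Prescribe a root of multiplicity $N-2$ at $0$ and simple roots at $1\pm3\pi i/(4\tau)$. This is possible by the argument for Corollary 2(b), which only requires $|\Im s|<\pi/\tau$. By (PS), $\Sigma$ contains exactly $N-2$ roots, all equal to $0$. The spectral abscissa is at least $1$.

Let $k=n+1$. Up to a constant factor, $\Phi_{0,N-1}+2\Phi_{1,N}$ has the form (1). Since $\Re e^{-st}>0$ for $s\in\Sigma$ and $t\in[0,\tau]$, its only root in $\Sigma$ is $0$, with multiplicity $N-1$. As all delays tend to $\tau$, it converges to a single-delay function with $\deg P=\deg Q=n$. The leading coefficients of $P$ and $Q$ have moduli $1/(n!\tau^n)$ and $2/(n!\tau^n)$. So $\rho=2$, and Hurwitz's theorem again gives a root with positive real part. ∎

**The width of the strip.** Let $\tau=1$ and $y=5\pi/2$. Since $\sin(2.8)/2.8<1/y<2/\pi$, there is $\theta\in(\pi/2,\,2.8)$ with $(\sin\theta)/\theta=1/y$. Put $\alpha=(\theta^2-y^2)/\cos\theta$. Direct substitution shows that

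$$
s^2+\frac{\alpha}{y}\,s+y^2+\alpha e^{-s}
$$

vanishes at $\pm i\theta$ and at $\pm iy$. Here $n=2$, $k=1$ and $N=3$. The strip $|\Im s|<2.8$ contains the $N-1$ roots $\pm i\theta$, and the root $iy$ outside it violates (2). So the best constant in the definition of $\Sigma$ lies between $\pi/2$ and $2.8$.
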